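\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\g}{\mathbf g}

\begin{document}

\title[Nonevasive in three rounds]{Order complexes of noncomplemented lattices\\ are nonevasive in three rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozlov proved that order complexes of finite noncomplemented lattices are nonevasive, and Farley extended this to the finite posets of Bj\"orner and Walker. We show that three rounds of questions suffice, that three is optimal, and that finiteness is not needed. We deduce that, when the length is finite, every order-preserving self-map has a periodic point and the automorphism group has a finite orbit, with bounds depending on the length alone. This proves two conjectures of Bj\"orner from 1981 up to a bounded iterate. We also extend Kozlov's theorem to the sublattice fixed by an involution.
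\end{abstract}

\maketitle

\section{Introduction}

If some element of a finite lattice has no complement, then the M\"obius function of the lattice vanishes, by Crapo's formula \cite{Cr}. Baclawski \cite{Ba77} showed that the proper part of such a lattice is {\it acyclic}, and Bj\"orner \cite{Bj} that it is {\it contractible}. Bj\"orner and Walker \cite[Theorem 3.2]{BW} proved contractibility for a wider class of posets, which we call BW-posets.

Kozlov \cite{Ko} then proved that {\it a finite lattice with the complements of one element removed is nonevasive}, and conjectured the same for finite BW-posets. His theorem was treated again by Baclawski \cite{Ba12}, and his conjecture was proved by Farley \cite{Fa}.

The infinite case is tied to fixed points. Baclawski and Bj\"orner \cite{BB} showed that every order-preserving self-map of the proper part of a finite noncomplemented lattice has a fixed point. Bj\"orner conjectured the same for {\it noncomplemented lattices of finite length} \cite[p.~98]{Bj} and for {\it BW-posets of finite length} \cite[Conjecture 8.8, p.~838]{Ri}. Farley \cite{Fa} records the problem as open and asks whether topological methods can be extended to it. Contractibility is not enough: shifting an infinite fence gives a map without even a periodic point.

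In this paper we count the rounds of questions in a nonevasive strategy. We prove that {\it every BW-poset, finite or not, is nonevasive in three rounds}, and that two rounds do not suffice. Unlike nonevasiveness itself, a bound on the number of rounds carries information about infinite posets. It implies that {\it for every length there is an $n$ such that, in both of Bj\"orner's conjectures, $f^n$ has a fixed point for every order-preserving $f$}. It also gives an orbit of bounded size for the whole automorphism group, which appears to be new even for finite lattices. Finally, we prove that {\it the sublattice fixed by an involution is still nonevasive}. This settles the lattice conjecture for automorphisms of order $2p^k$, $p$ prime. We do not prove that one can take $n=1$ in general.

The first round of our strategy, and the maps used in the second, come from \cite{BW}, \cite{Ba12} and \cite[Theorem 8]{Fa}. What Theorem \ref{main} adds to those arguments is the optimal count of rounds and the removal of finiteness.

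\section{The theorem}

Posets and simplicial complexes may be infinite. Faces are finite, and the empty set is a face. The order complex $\Delta(P)$ consists of the finite chains of $P$, and the {\it length} of $P$ is $\dim\Delta(P)$. All lattices are bounded. We write $\bar L=L\setminus\{\hat0,\hat1\}$, and $\Co(x)$ is the set of complements of $x$.

\begin{df}
A {\bf BW-poset} is a poset $P$ with an element $s$ such that
\begin{enumerate}
\item for every $y\in P$, either $s\wedge y$ or $s\vee y$ exists;
\item if $y<z$, and $s\wedge z$ exists while $s\wedge y$ does not, then $y\vee(s\wedge z)$ exists.
\end{enumerate}
\end{df}

Let $\Delta$ be a complex with vertex set $V$. For $S\subseteq V$ and a face $\sigma\subseteq S$, put
\[
\Delta_\sigma=\{\tau\subseteq V\setminus S\mid \sigma\cup\tau\in\Delta\}.
\]

\begin{df}
A complex is {\bf $1$-nonevasive} if it is a cone. It is {\bf $(r+1)$-nonevasive} if there is $S\subseteq V$ such that $\Delta_\sigma$ is $r$-nonevasive for every face $\sigma\subseteq S$, the empty face included.
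\end{df}

Taking $S=\emptyset$ shows that an $r$-nonevasive complex is $(r+1)$-nonevasive. The join of an $r$-nonevasive complex with any complex is $r$-nonevasive, with the same choices of $S$.

A finite complex is nonevasive in the sense of \cite{KSS} if and only if it is $r$-nonevasive for some $r$. For one direction take $|S|=1$; the other follows by induction from \cite[Corollary 14]{Ba12}. No fixed $r$ works even for paths, since there $S$ can contain only end vertices.

\begin{thm}\label{main}
The order complex of every BW-poset is $3$-nonevasive. In particular, $\Delta(\bar L\setminus B)$ is $3$-nonevasive whenever $L$ is a lattice, $x\in\bar L$, and
\[
\Co(x)\subseteq B\subseteq\{y\in\bar L\mid x\wedge y=\hat0\}.
\]
There is a finite noncomplemented lattice $L$ for which $\Delta(\bar L)$ is not $2$-nonevasive.
\end{thm}

{\bf Note.} In algorithmic terms, $r$-nonevasiveness says that one can decide whether a hidden set of vertices is a face by $r$ batches of membership questions, always leaving some vertex unasked. For $\bar L\setminus B$ the strategy is the following. Stop as soon as the elements found fail to form a chain.
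\begin{enumerate}
\item Ask all elements whose meet with $x$ is $\hat0$. Let $y$ be the largest one found, or $\hat0$ if none is found.
\item Ask all remaining $z>y$ with $z\ne y\vee(x\wedge z)$. Let $z$ be the smallest one found, or $\hat1$ if none is found.
\item Ask all remaining elements except $y\vee(x\wedge z)$.
\end{enumerate}

\smallskip
{\bf Proof of Theorem \ref{main}.} We begin with the last two rounds.

\smallskip
{\bf Claim 1.} {\it Let $\phi:Q\to Q$ be order-preserving and idempotent, with $\phi(z)\le z$ for all $z$. If $\phi(Q)$ has a greatest element, then $\Delta(Q)$ is $2$-nonevasive.}

\smallskip
{\bf Proof of Claim 1.} Take $S=Q\setminus\phi(Q)$. Then $\Delta(Q)_\emptyset=\Delta(\phi(Q))$ is a cone. Let $\sigma\subseteq S$ be a chain with least element $z$. The element $\phi(z)$ lies below $\sigma$. If $w\in\phi(Q)$ is comparable with $z$, then either $w>z>\phi(z)$, or $w<z$ and $w=\phi(w)\le\phi(z)$. So $\Delta(Q)_\sigma$ is a cone with apex $\phi(z)$.

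\smallskip
Now let $P$ be a BW-poset. Put $M=\{z\in P\mid s\wedge z\text{ exists}\}$, and take $S=P\setminus M$. Let $\sigma\subseteq S$ be a chain.

\smallskip
{\bf Case 1.} {\it $\sigma$ is empty.} Then $\Delta(P)_\sigma=\Delta(M)$, and Claim 1 applies to $\phi(z)=s\wedge z$.

\smallskip
{\bf Case 2.} {\it $\sigma$ has a greatest element $y$.} Then $\Delta(P)_\sigma$ is the join of $\Delta(M_{>y})$ with a complex whose vertices lie below $y$. It is therefore enough to treat $M_{>y}$.

For $z\in M_{>y}$ put $\phi(z)=y\vee(s\wedge z)$. Since $s\wedge z\le\phi(z)\le z$, the meet $s\wedge\phi(z)$ exists and equals $s\wedge z$. Hence $\phi$ maps $M_{>y}$ to itself and is idempotent. It is clearly order-preserving. The join $s\vee y$ exists because $y\notin M$. It belongs to $M_{>y}$, is fixed by $\phi$, and lies above every $\phi(z)$. So Claim 1 applies, and $\Delta(P)$ is $3$-nonevasive.

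\smallskip
Next we check that $P=\bar L\setminus B$ is a BW-poset with $s=x$. It contains every $w\neq\hat1$ with $x\wedge w\ne\hat0$. Let $y\in P$. If $x\wedge y\ne\hat0$, this meet lies in $P$. Otherwise $x$ and $y$ have no common lower bound in $P$, and $x\vee y\in P$ because $y\notin\Co(x)$. In condition (2), the element $y\vee(x\wedge z)$ lies between $x\wedge z$ and $z$, hence in $P$.

\smallskip
It remains to give the example. In the set $\{a_1,a_2,a_3,b_1,b_2,b_3\}$ put
\[
x=\{a_1,a_2,a_3\},\qquad C_i=x\cup\{b_i\},\qquad E_i=\{a_i,b_j,b_k\},
\]
where $\{i,j,k\}=\{1,2,3\}$. Let $L$ consist of the whole set and all intersections of the $C_i$ and $E_i$. Then $\bar L$ consists of these six coatoms, $x$, the six singletons, and the six pairs $\{a_i,b_j\}$ with $i\ne j$.

The only elements of $\bar L$ disjoint from $x$ are the $\{b_i\}$, and $x\vee\{b_i\}=C_i$. So $x$ has no complement. Every other element has one: for $i\ne j$, the coatom $E_j$ is a complement of $\{a_i\}$ and of $\{a_i,b_j\}$, and $C_j$ is a complement of $\{b_i\}$.

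Suppose that a set $S$ makes $\Delta=\Delta(\bar L)$ $2$-nonevasive, and let $t$ be an apex of $\Delta_\emptyset$. Every element outside $S$ is comparable with $t$. So a chain $\sigma$ of elements incomparable with $t$ lies in $S$. Since $\Delta_\sigma$ has a vertex, some $w\in\bar L$ is comparable with $t$ and with all of $\sigma$. This is impossible when $\sigma$ consists of a complement of $t$. Hence $t=x$.

Now take $\sigma=\{\{b_1\},E_2\}$. No $w\le x$ in $\bar L$ is comparable with $\{b_1\}$, and no $w\ge x$ in $\bar L$ is comparable with $E_2$. This is a contradiction. \qed

\smallskip
For the trivial group, the next statement is again Kozlov's theorem on noncomplemented lattices. It applies to every involution of $L$.

\begin{thm}\label{inv}
Let $L$ be a lattice of finite length $\ell$, and let $x\in\bar L$ have no complement. Let $G$ be a group of automorphisms under which the orbit of $x$ has at most two elements. Let $F$ be the poset of elements of $\bar L$ fixed by $G$. Then $\Delta(F)$ is $\ell^2$-nonevasive.
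\end{thm}

{\bf Proof.} We use induction on $\ell\ge2$. Let the orbit be $\{x,x'\}$, possibly with $x'=x$. As $x'$ is not a complement of $x$, we may assume by duality that $x\vee x'\neq\hat1$. Put
\[
U=\{z\in F\mid z\wedge x\ne\hat0\},\qquad W=F\setminus U.
\]
The map $\phi(z)=(z\wedge x)\vee(z\wedge x')$ on $U$ satisfies the hypotheses of Claim 1, the greatest element of its image being $x\vee x'$. So $\Delta(U)$ is $2$-nonevasive.

Let $y\in W$. Then $y<x\vee y<\hat1$. As in \cite{Ko}, $x\vee y$ has no complement in $[y,\hat1]$, since such a complement $t$ would satisfy $t\vee x=\hat1$ and $t\wedge x\le y\wedge x=\hat0$. By induction, $\Delta(F_{>y})$ is $(\ell-1)^2$-nonevasive.

Let $W_i$ be the antichain of elements of $W$ of height $i$ in $F$, for $0\le i\le\ell-2$. Put $F_i=F\setminus\bigcup_{j<i}W_j$. Since $W$ is an order ideal of $F$, the choice $S=W_i$ gives
\[
\Delta(F_i)_\emptyset=\Delta(F_{i+1}),\qquad \Delta(F_i)_{\{y\}}=\Delta(F_{>y})\quad(y\in W_i).
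\]
Finally $F_{\ell-1}=U$. So $\max\{2,(\ell-1)^2\}+\ell-1\le\ell^2$ rounds suffice. \qed

\section{Periodic points}

\begin{thm}\label{per}
Let $\Delta$ be an $r$-nonevasive complex of finite dimension $d$. Put $D=d+2$ and $N=(2D)^{2D^{r+1}}$.
\begin{enumerate}
\item Every simplicial map $f:\Delta\to\Delta$ has a periodic vertex of period at most $N$.
\item Every finite group acting on $\Delta$ has a vertex orbit of size at most $N$.
\item Every group acting on $\Delta$ has a finite vertex orbit, of size bounded in terms of $d$ and $r$.
\end{enumerate}
\end{thm}

Together with Theorem \ref{main} this gives the following.

\begin{cor}\label{bj}
Let $P$ be a BW-poset of length at most $\ell-2$, for example the proper part of a noncomplemented lattice of length $\ell$. Then every order-preserving map $P\to P$ has a periodic point of period at most $(2\ell)^{2\ell^4}$. Moreover, $\operatorname{Aut}(P)$ has an orbit of size bounded in terms of $\ell$. If $P$ is finite, the bound $(2\ell)^{2\ell^4}$ holds for this orbit too.
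\end{cor}

The length must be finite, as the shift of the chain $\mathbb Z$ shows.

\smallskip
{\bf Proof of Theorem \ref{per}.} We use the augmented oriented chain complex over $\mathbb Z$. The norm of a chain is the sum of the absolute values of its coefficients. Define $c_1=1$ and $c_{r+1}=(2Dc_r)^D$, and put $C=c_{r+1}$. Then
\[
C^D=(2D)^{D^2+\dots+D^{r+1}}\le N.
\]

\smallskip
{\bf Claim 2.} {\it An $r$-nonevasive complex of dimension at most $d$ has a linear map $h$ of degree one on chains with $\partial h+h\partial=1$ and operator norm $\|h\|\le c_r$.}

\smallskip
{\bf Proof of Claim 2.} For a cone, let $h$ be the join with the apex. The step from $r$ to $r+1$ is the usual homological perturbation argument.

Orient faces with their vertices in $S$ listed last. Write $\partial=\partial'+\partial''$, where $\partial'$ removes vertices outside $S$ and $\partial''$ removes vertices in $S$. With the differential $\partial'$, the chain complex is the direct sum of those of the $\Delta_\sigma$. By induction there is $h'$, preserving the summands, with $\partial'h'+h'\partial'=1$ and $\|h'\|\le c_r$. Then
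\[
\partial h'+h'\partial=1-e,\qquad e=-(\partial''h'+h'\partial'').
\]
The first identity shows that $e$ commutes with $\partial$. We have $\|e\|\le2Dc_r$. Also $e^D=0$, because $e$ lowers the number of vertices in $S$. So $h=h'(1+e+\dots+e^{D-1})$ satisfies $\partial h+h\partial=1$ and $\|h\|\le Dc_r(2Dc_r)^{D-1}\le c_{r+1}$.

\smallskip
Let $G$ be the given group or, in (1), the monoid $\mathbb N$ acting by powers of $f$. We write $G$ multiplicatively. Call a tuple $\g=(g_1,\dots,g_k)$ {\it admissible} if $G$ is a group, or if $G=\mathbb N$ and the tuple is nondecreasing. Every nonempty admissible tuple is uniquely $g\mathbf u$, with $\mathbf u$ admissible and beginning with the identity. Let $\g^i$ denote $\g$ with its $i$th entry omitted.

\smallskip
{\bf Claim 3.} {\it One can assign to each admissible $(D-1)$-tuple $\g$ a set $H(\g)$ of at most $C$ vertices so that}
\begin{enumerate}
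\item[(a)] {\it $H(g\g)=gH(\g)$ for all $g\in G$;}
\item[(b)] {\it $H(\g^1)\cap\dots\cap H(\g^D)\neq\emptyset$ for every admissible $D$-tuple $\g$.}
\end{enumerate}

\smallskip
{\bf Proof of Claim 3.} We define a $(k-1)$-chain $\psi(\g)$ for each admissible $k$-tuple. The empty tuple goes to the empty face. For $\mathbf u$ beginning with the identity, put
\[
\psi(\mathbf u)=h\Bigl(\sum_i(-1)^{i-1}\psi(\mathbf u^i)\Bigr),\qquad \psi(g\mathbf u)=g_\#\psi(\mathbf u).
\]
Thus $\psi$ is equivariant. By induction on $k$, the argument of $h$ is a cycle, and
\[
\partial\psi(\g)=\sum_i(-1)^{i-1}\psi(\g^i),\qquad \|\psi(\g)\|\le k!\,c_r^k .
\]
Let $V(g\mathbf u)$ be the image under $g$ of the set of vertices occurring in $\psi(\mathbf u)$. It contains all vertices occurring in $\psi(g\mathbf u)$. Let $H(\g)$ be the union of these sets over the nonempty subtuples of $\g$. Then (a) holds, and $|H(\g)|\le2^DD!\,c_r^D\le C$.

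For (b) we use the Sperner argument familiar from topological Helly theorems. Suppose that (b) fails for $\g$. Give each vertex $v$ a label $\lambda(v)\in[D]=\{1,\dots,D\}$ with $v\notin H(\g^{\lambda(v)})$. This is a simplicial map to the full simplex on $[D]$.

For $I\subseteq[D]$, let $\g_I$ be the corresponding subtuple. Every vertex of $\psi(\g_I)$ has its label in $I$, since it lies in $H(\g^i)$ for each $i\notin I$. So $\lambda_\#\psi(\g_I)$ is a multiple of the oriented simplex $I$. Comparing boundaries shows, by induction on $|I|$, that it equals $I$. But $\psi(\g)=0$, because $\Delta$ has no faces of dimension $D-1$. This is a contradiction.

\smallskip
{\bf Case 1.} {\it $G$ is a finite group or $\mathbb N$.} In the first case let $\Omega=G$. In the second let $\Omega=\{1,\dots,m\}$, with $m$ large, and extend $H$ to all tuples by sorting their entries. Properties (a) and (b) persist.

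Let $q(v)$ be the proportion of $\g\in\Omega^{D-1}$ with $v\in H(\g)$. Then $\sum_vq(v)\le C$. Put
\[
A_v=\{\g\in\Omega^D\mid v\in H(\g^i)\text{ for all }i\}.
\]
By (b) these sets cover $\Omega^D$. The Loomis--Whitney inequality \cite{LW} says that $|A|^{D-1}$ is at most the product of the sizes of the $D$ projections of $A\subseteq\Omega^D$ that omit one coordinate. So $A_v$ has density at most $q(v)^{D/(D-1)}$, and
\[
1\le\sum_vq(v)^{1+1/(D-1)}\le C\max_vq(v)^{1/(D-1)}.
\]
Hence some vertex $v$ has $q(v)\ge C^{1-D}$.

If $G$ is a finite group, then $q$ is constant on orbits by (a). So the orbit of $v$ has at most $C^D$ elements, which proves (2).

If $G=\mathbb N$, then (a) gives $q(f^jv)\ge q(v)-Dj/m$. Put $n=C^D$. If $v,fv,\dots,f^nv$ were distinct, we would have
\[
C\ge(n+1)\Bigl(C^{1-D}-\frac{Dn}m\Bigr)=C+C^{1-D}-\frac{Dn(n+1)}m .
\]
This is false once $m>Dn(n+1)C^{D-1}$. So two of these vertices coincide, which proves (1).

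\smallskip
{\bf Case 2.} {\it $G$ is an arbitrary group.} We use an idempotent ultrafilter $\mathcal U$ in the smallest ideal of $\beta G$. Such an ultrafilter exists and has the following two properties; see \cite{HS}, in particular Theorem 4.39.
\begin{enumerate}
\item[(i)] $A\in\mathcal U$ if and only if $\{g\mid g^{-1}A\in\mathcal U\}\in\mathcal U$.
\item[(ii)] If $A\in\mathcal U$, then finitely many left translates of $\{g\mid g^{-1}A\in\mathcal U\}$ cover $G$.
\end{enumerate}
If $A\in\mathcal U$ is a subgroup, the set in (ii) is $A$ itself, because distinct cosets are disjoint. So a subgroup belonging to $\mathcal U$ has finite index.

Say that a property of $(f_1,\dots,f_n)\in G^n$ holds {\it almost surely} if it holds for $\mathcal U$-most $f_1$, then for $\mathcal U$-most $f_2$, and so on. This defines an ultrafilter on $G^n$. Put $g_i=f_1\cdots f_i$. By (i), consecutive variables can be merged into their product. So for $i_1<\dots<i_k$, a property holds almost surely for $(g_{i_1},\dots,g_{i_k})$ if and only if it holds almost surely for $(g_1,\dots,g_k)$. We call this {\it homogeneity}.

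Write $H(\g)=\{t_1(\g),\dots,t_C(\g)\}$ with equivariant maps $t_j$, allowing repetitions. By (b), there are $j_1,\dots,j_D$ such that, for $\g=(g_1,\dots,g_D)$, the $D$ vertices $t_{j_i}(\g^i)$ almost surely coincide. Define the equivariant map $w(\g)=t_{j_1}(\g^1)$ on $G^D$.

By homogeneity, the same coincidences hold almost surely for every $D$-term subsequence of $(g_1,\dots,g_{2D})$. Therefore $w$ almost surely takes equal values on two subsequences that differ only in their $i$th entry: both values are given by $t_{j_i}$ applied to the common entries. Moving the entries one at a time, starting with the last, we obtain almost surely
\[
w(g_1,\dots,g_D)=w(g_{D+1},\dots,g_{2D})=g_D\,w(f_{D+1},f_{D+1}f_{D+2},\dots).
\]
Fix $f_1,\dots,f_D$ for which this holds almost surely in the remaining variables. We see that there is a single vertex $v$ with $w(g_1,\dots,g_D)=v$ almost surely. Consequently, almost surely,
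\[
v=w(g_2,\dots,g_{D+1})=f_1\,w(f_2,f_2f_3,\dots)=f_1v,
\]
where the first equality is homogeneity. So the stabilizer of $v$ belongs to $\mathcal U$, and the orbit of $v$ is finite.

This argument used only a $G$-set with $C$ equivariant maps $t_j$ satisfying (b), and such structures are closed under ultraproducts. Suppose that the size of the smallest orbit were unbounded for fixed $C$ and $D$. Then an ultraproduct of examples would have no finite orbit, a contradiction. This proves (3). \qed

\smallskip
Theorem \ref{inv} gives true fixed points in some further cases.

\begin{cor}\label{fix}
Let $L$ be a lattice of finite length, and let $x\in\bar L$ have no complement. Let $f$ be an automorphism with $f^{2p^k}(x)=x$ for some prime $p$ and some $k\ge0$. Then $f$ has a fixed point in $\bar L$.
\end{cor}

{\bf Proof.} Apply Theorem \ref{inv} to the group $G$ generated by $f^{p^k}$. By Claim 2, $\Delta(F)$ is acyclic over $\mathbb Z$. The map $f$ acts on it with order dividing $p^k$. By Smith's theorem \cite[Chapter III]{Br}, a finite $p$-group acting on a finite-dimensional mod $p$ acyclic complex fixes a point. So $f$ preserves a nonempty finite chain, and hence fixes each of its elements. \qed

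\smallskip
{\bf Note.} Corollary \ref{fix} does not follow from contractibility, since a map of order $6$ can act without fixed points on a finite-dimensional contractible complex \cite{CF}. Bj\"orner's conjectures in full assert that the period in Corollary \ref{bj} can be taken to be $1$. We have neither proved nor disproved this.

\end{document}
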